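\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gt}{\widetilde G}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Shimura lift via principal minors]{The Shimura lift for complex classical groups\\ via principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Tsai, Wong and Zhang which decomposes the lift of a sum of special unipotent representations from $\mathrm{Sp}_{2n}(\CC)$ or $\mathrm{SO}_{2n}(\CC)$ to a complex Spin group. When characters are written as polynomials, the lift becomes a product of principal minors. We show that this product is a multiple of the polynomial of an irreducible representation, using tensor products with finite-dimensional representations and Gaussian elimination. The argument also determines the sign of the lift.
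\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be $\mathrm{Sp}_{2n}(\CC)$ or $\mathrm{SO}_{2n}(\CC)$, regarded as a real Lie group, and let $\Gt$ be $\mathrm{Spin}_{2n+1}(\CC)$ or $\mathrm{Spin}_{2n}(\CC)$ respectively. A Shimura lift carries virtual characters of a group such as $G$ to virtual characters of a covering group such as $\Gt$. Since it is defined by a formula for character values, the basic problem is to find the irreducible constituents of the result.

Lifts of this kind were studied by Tadi\'c \cite{T96} for $\mathrm{GL}_n(\CC)$, by Adams and Huang \cite{AH97} for $\mathrm{GL}_n(\mathbb R)$, by Adams \cite{A98} for metaplectic groups, and by Adams and Herb \cite{AH10} for simply laced real groups. For the pairs $(G,\Gt)$ above, the lift was introduced by Tsai, Wong and Zhang \cite{TWZ}. Their main theorem concerns the sum $R$ of the $2^q$ special unipotent representations attached to a nilpotent orbit $\mathcal O$ with quasi-distinguished dual and with all columns divisible by $4$. It says that, up to sign, $\Lift(R)$ is $2^q\widetilde\pi$ in the symplectic case and $2^q(\widetilde\pi+\widetilde\pi^\vee)$ in the orthogonal case. Here $\widetilde\pi$ is an explicit irreducible representation and $\widetilde\pi^\vee$ is its twist by an outer automorphism. These are among the genuine unipotent representations shown to be unitary by Brega \cite{Br99} and Barbasch \cite{B17}.

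The proof in \cite{TWZ} first classifies the genuine representations with the relevant infinitesimal character and the smallest associated variety. This uses the theory of primitive ideals, the intersection of two left cell representations, the Littlewood--Richardson rule and the Springer correspondence for $\Gt$. Coherent continuation then places $\Lift(R)$ in the span of these representations.

\medskip
Here we compute the character of $\widetilde\pi$ directly, using nothing about $\Gt$ beyond the basic properties of principal series and the Weyl character formula. There are two steps. First, $\widetilde\pi$ occurs in several representations induced from finite-dimensional ones. By the pigeonhole principle, tensoring cannot increase the number of small coordinates of its infinitesimal character (Lemma \ref{lem:bound}). Second, when the character is written as a polynomial in the entries of four matrices, this bound makes it invariant under triangular row and column operations. There is at most one such polynomial of a given degree, up to a scalar (Lemma \ref{lem:unique}). The polynomial of $\Lift(R)$ is visibly invariant, and the theorem follows.

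The lift of a principal series and the parity argument in Section \ref{sec:lift} are from \cite{TWZ}; we prove them again, and use no result of that paper. Lemma \ref{lem:bound} is a variant of Vogan's weak unipotence \cite{V84}, which has been studied through primitive ideals in \cite{BV85,MG94,MY25}. Joining two strings into a character of a general linear group, as we do in its proof, is a device familiar from \cite{B17,WZ23}. That translation functors in types $B$ and $D$ act through a product of two general linear Lie algebras is known from Bao--Wang \cite{BW18} and Ehrig--Stroppel \cite{ES18}. Finally, Lemma \ref{lem:unique} adapts the classical description of highest weight vectors on a space of matrices; see \cite{H95}.

\medskip
Section 2 recalls the lift, the facts we need on complex groups, and the Barbasch--Vogan formula for $R$. In Section 3 we write $\Lift(R)$ as a product of determinants and state the main theorem, which is proved in Section 4.

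\section{Preliminaries}

\subsection{The Lifting Operator}
We treat two cases together:
\[
\text{(C)}\quad G=\mathrm{Sp}_{2n}(\CC),\ N=2n+1;\qquad\qquad
\text{(D)}\quad G=\mathrm{SO}_{2n}(\CC),\ N=2n.
\]
In both, $\Gt=\mathrm{Spin}_N(\CC)$. The groups $G$ and $\Gt$ have the same Weyl group $W$, which acts on the standard coordinates by signed permutations. In case (D), $Y^\vee$ denotes the twist of a virtual representation $Y$ by the outer automorphism that changes the sign of one coordinate. In case (C) we put $Y^\vee=Y$.

Identify the diagonal Cartan subgroups of $G$ and $\mathrm{SO}_N(\CC)$ with $(\CC^\times)^n$, and that of $\Gt$ with $\{(t,z)\in(\CC^\times)^n\times\CC^\times: z^2=t_1\cdots t_n\}$. Let $|D|=\prod_{\beta>0}|e^{\beta/2}-e^{-\beta/2}|^2$ be the absolute value of the Weyl denominator of a complex group regarded as a real group. The lift of a virtual character $\Theta$ of $G$ is defined in \cite[Section 3]{TWZ} by
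\begin{equation}\label{eq:lift}
\Lift(\Theta)(t,z)=\frac1{2^n}\sum_{h^2=t}\frac{z}{h_1\cdots h_n}\,\frac{|D_G(h)|}{|D_{\Gt}(t,z)|}\,\Theta(h).
\end{equation}

\subsection{Representations of Complex Groups}
Consider a connected complex reductive group, with Cartan subgroup $H$, Weyl group $W$ and maximal compact subgroup $K$. We only need real infinitesimal characters. A \emph{parameter} is a pair $(\xi;\eta)$ of real weights such that $\xi-\eta$ lies in the character lattice of $H$. It defines a character $\chi_{\xi,\eta}(\exp Z)=e^{\xi(Z)+\overline{\eta(Z)}}$ of $H$, and by normalized induction a principal series $X(\xi;\eta)$ with left and right infinitesimal characters $\xi$ and $\eta$. Let $J(\xi;\eta)$ be the composition factor containing the lowest $K$-type, which has extremal weight $\xi-\eta$.

The following facts are standard; see \cite{D75} and \cite{V81}. All identities between representations are taken in the Grothendieck group.

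\begin{proposition}\label{prop:basic}\leavevmode
\begin{itemize}
\item[(a)] The character of $X(\xi;\eta)$ is $|D|^{-1}\sum_{w\in W}\chi_{w\xi,w\eta}$. As $(\xi;\eta)$ runs over the $W$-orbits of parameters, the $X(\xi;\eta)$ form a basis of the Grothendieck group, and so do the $J(\xi;\eta)$.
\item[(b)] The difference $X(\xi;\eta)-J(\xi;\eta)$ is a combination of the $J(\xi';\eta')$, and also a combination of the $X(\xi';\eta')$, with the same central and infinitesimal characters and with $\|\xi'-\eta'\|>\|\xi-\eta\|$.
\item[(c)] Let $F$ be a finite-dimensional holomorphic representation and $\overline F$ its complex conjugate. Summing over the weights $\mu$ of $F$ with multiplicity,
\[
X(\xi;\eta)\otimes F=\sum_\mu X(\xi+\mu;\eta),\qquad X(\xi;\eta)\otimes\overline F=\sum_\mu X(\xi;\eta+\mu).
\]
Parabolic induction from a Levi subgroup $L\supseteq H$ sends $X_L(\xi;\eta)$ to $X(\xi;\eta)$, and so commutes with these tensor products.
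\item[(d)] \textup{(Weyl character formula.)} If $\xi$ and $\eta$ are dominant, regular and integral for the roots of $L$, then $\sum_{w\in W_L}\sgn(w)X_L(\xi;w\eta)$ is a finite-dimensional representation of $L$. Both infinitesimal characters of any irreducible finite-dimensional representation of $L$ are regular for $L$.
\end{itemize}
\end{proposition}

We also recall that if $\xi$ and $\eta$ lie in the same open chamber of a finite reflection group, then
\begin{equation}\label{eq:norm}
\|\xi-w\eta\|>\|\xi-\eta\|\qquad\text{for all $w\neq1$ in that group.}
\end{equation}

\subsection{Special Unipotent Representations}
Put $p=2q$ in case (C) and $p=2q+1$ in case (D). Throughout, $\mathcal O$ is the nilpotent orbit of $G$ with columns
\begin{equation}\label{eq:orbit}
4\alpha_p\geq\dots\geq4\alpha_1\geq4\alpha_0\geq0,\qquad \alpha_i\in\ZZ,\quad \alpha_i>\alpha_{i-1}\text{ for odd }i.
\end{equation}
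Thus $n=2\sum_i\alpha_i$. Let $d$ be the number of odd indices $i\le p$, so that $d=q$ in case (C) and $d=q+1$ in case (D). Set
\[
\lambda_i=\begin{cases}(2\alpha_i,\dots,2,1)& i\text{ even},\\ (2\alpha_i-1,\dots,1,0)& i\text{ odd},\end{cases}
\qquad
W_i(r)=\begin{cases}W(B_r)& i\text{ even},\\ W(D_r)& i\text{ odd}.\end{cases}
\]
Let $\lambda=(\lambda_p,\dots,\lambda_0)$, with stabilizer $W_\lambda$ in $W$. Let $W'=\prod_iW_i(2\alpha_i)$, and let $f$ be the product of the positive roots of $W'$. The $W$-translates of $f$ span an irreducible representation $\sigma$ of $W$, which is the Springer representation of $\mathcal O$ (see \cite[Chapters 11 and 13]{C85}).

\begin{theorem}[Barbasch--Vogan {\cite[Theorem III]{BV85}}]\label{thm:BV}
There are $2^q$ special unipotent representations attached to $\mathcal O$. They are irreducible and pairwise inequivalent, and their sum is
\[
R=\frac1{|W_\lambda|}\sum_{w\in W}\tr\sigma(w)\,X(\lambda;w\lambda).
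\]
\end{theorem}

In \cite{TWZ}, $R$ is denoted by $R_\emptyset$. The following form of the formula is also well known (cf. \cite[Proposition 6.6]{BV85}); we include a proof for completeness.

\begin{lemma}\label{lem:R}
We have $R=\sum_{w\in W'}\sgn(w)X(\lambda;w\lambda)$ and $R^\vee=R$.
\end{lemma}

\begin{proof}
The shortest vectors in $\ZZ^n$ at which $f\neq0$ are exactly those of $W'\lambda$. Also $W'\lambda\subseteq W\lambda$, since in case (D) some coordinate of $\lambda$ is zero. So in the permutation module $\CC[W\lambda]$,
\[
\sum_{w\in W'}\sgn(w)[w\lambda]=\frac1{f(\lambda)}\sum_{\nu\in W\lambda}f(\nu)[\nu].
\]
This nonzero vector therefore lies in the $\sigma$-isotypic component, as does $\sum_{w\in W}\tr\sigma(w)[w\lambda]$. The multiplicity of $\sigma$ in $\CC[W\lambda]$ is $m=\dim\sigma^{W_\lambda}$, which is also the coefficient of $X(\lambda;\lambda)$ in $R$. By Proposition \ref{prop:basic}(b) this is the multiplicity of $J(\lambda;\lambda)$ in $R$, which is at most $1$. Thus $m=1$. The linear map $[\nu]\mapsto X(\lambda;\nu)$ is $W_\lambda$-invariant, so it sends the $\sigma$-isotypic component into a line. Hence the two sides of the first identity are proportional, and both contain $X(\lambda;\lambda)$ with coefficient $1$.

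The sign change at a zero coordinate of $\lambda$ fixes $\lambda$ and normalizes $W'$, which gives $R^\vee=R$.
\end{proof}

\section{Lifting and Determinants}\label{sec:lift}

\subsection{Characters as Polynomials}
Let $\mathcal A$ be the polynomial ring over $\CC$ in variables $x_{a,b}$, for $a,b\in\half\ZZ$, with the identifications $x_{a,b}=x_{-a,-b}$. For sequences $\xi,\eta$ of equal length write $x_{\xi,\eta}=\prod_jx_{\xi_j,\eta_j}$. To a virtual representation $Y$ of $G$ or $\Gt$ whose parameters have coordinates in $\half\ZZ$, we attach $P(Y)\in\mathcal A$ by extending linearly the rule
\[
P\big(X(\xi;\eta)\big)=x_{\xi,\eta}.
\]
A monomial records a parameter up to signed permutations. Hence $P(Y^\vee)=P(Y)$, and
\begin{equation}\label{eq:inj}
\text{a virtual representation $Y$ with $Y^\vee=Y$ is determined by $P(Y)$.}
\end{equation}
Grade $\mathcal A$ by $\deg x_{a,b}=e_{|a|}+e'_{|b|}$, where the $e_k$ and $e'_k$ are a basis of a free abelian group. By Proposition \ref{prop:basic}(b), $P(J(\xi;\eta))$ is homogeneous and contains $x_{\xi,\eta}$ with coefficient $1$.

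Put $x^\pm_{a,b}=x_{a,b}\pm x_{a,-b}$. For sequences $\xi,\eta$ of length $r$, define
\[
\Delta_i(\xi;\eta)=\begin{cases}\det\big(x^-_{\xi_j,\eta_k}\big)_{j,k}& i\text{ even},\\[2pt] \det\big(x^+_{\xi_j,\eta_k}\big)_{j,k}& i\text{ odd}.\end{cases}
\]
On expanding, $\det(x^-)$ is the sum of $\sgn(w)x_{\xi,w\eta}$ over $W(B_r)$, and $\det(x^+)+\det(x^-)$ is twice the sum over $W(D_r)$. Since $x^-_{a,b}=0$ when $ab=0$, we get
\begin{equation}\label{eq:det}
\sum_{w\in W_i(r)}\sgn(w)\,x_{\xi,w\eta}=\begin{cases}\Delta_i(\xi;\eta)&\text{if $i$ is even},\\ \half\Delta_i(\xi;\eta)&\text{if $i$ is odd and $\xi$ or $\eta$ has a zero entry}.\end{cases}
\end{equation}

\subsection{The Lift of $R$}
We begin with principal series.

\begin{lemma}\label{lem:ps}
If all coordinates of $\xi-\eta$ are odd, then $\Lift X(\xi;\eta)=X(\xi/2;\eta/2)$. Otherwise $\Lift X(\xi;\eta)=0$.
\end{lemma}

\begin{proof}
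Replacing $h_j$ by $-h_j$ multiplies $z(h_1\cdots h_n)^{-1}\chi_{\xi,\eta}(h)$ by $(-1)^{1+\xi_j-\eta_j}$. So the average of this expression over the square roots $h$ of $t$ vanishes unless all $\xi_j-\eta_j$ are odd. If they are, the expression does not depend on $h$. Writing $(t,z)=\exp(2Z)$ and taking $h=\exp Z$, we see that it equals $\chi_{\xi/2,\eta/2}(t,z)$. Now insert Proposition \ref{prop:basic}(a) into \eqref{eq:lift}.
\end{proof}

Halving the even entries and the odd entries of $\lambda_i$ gives two strings of length $\alpha_i$:
\[
u_i=\begin{cases}(\alpha_i,\dots,2,1)& i\text{ even},\\ (\alpha_i-1,\dots,1,0)& i\text{ odd},\end{cases}
\qquad v_i=(\alpha_i-\half,\dots,\tfrac32,\half).
\]
Define
\[
\Lambda=(u_p,v_p,\dots,u_0,v_0),\qquad \Lambda'=(v_p,u_p,\dots,v_0,u_0),\qquad
\Psi=\prod_{i=0}^p\Delta_i(u_i;v_i)\,\Delta_i(v_i;u_i).
\]
By \eqref{eq:det}, $\Psi=4^d\sum_w\sgn(w)x_{\Lambda,w\Lambda'}$, where $w$ runs over $\prod_iW_i(\alpha_i)^2$. Both $\Lambda$ and $\Lambda'$ lie in the open dominant chamber of this group. So by \eqref{eq:norm},
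\begin{equation}\label{eq:coef}
\text{$\Psi$ is homogeneous and contains $x_{\Lambda,\Lambda'}$ with coefficient $4^d$.}
\end{equation}

\begin{proposition}\label{prop:lift}
$P(\Lift R)=(-1)^{n/2}\,2^{-d}\,\Psi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:R} and \eqref{eq:det}, $P(R)=2^{-d}\prod_i\Delta_i(\lambda_i;\lambda_i)$. By Lemma \ref{lem:ps}, lifting replaces $x_{a,b}$ by $x_{a/2,b/2}$ if $a-b$ is odd, and by $0$ if $a-b$ is even. List the even entries of $\lambda_i$ first, in both rows and columns. The $i$-th matrix then becomes block antidiagonal, with two blocks of size $\alpha_i$, and its determinant is $(-1)^{\alpha_i}\Delta_i(u_i;v_i)\Delta_i(v_i;u_i)$.
\end{proof}

\subsection{Main Theorem}
Let
\[
\widetilde\pi=J(\Lambda;\Lambda').
\]
This genuine representation of $\Gt$ is the one denoted by $\widetilde\pi(\mathcal O')$ in \cite{TWZ}. In the notation used there, $(u_{2i},v_{2i})=(\mathfrak B_i^+,\mathfrak B_i^-)$ and $(u_{2j-1},v_{2j-1})=(\mathfrak D_j^-,\mathfrak D_j^+)$.

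\begin{theorem}[{\cite[Theorem 3.10]{TWZ}}]\label{thm:main}
For every orbit $\mathcal O$ as in \eqref{eq:orbit},
\[
(-1)^{n/2}\Lift(R)=\begin{cases}2^q\,\widetilde\pi&\text{if }G=\mathrm{Sp}_{2n}(\CC),\\ 2^q\,(\widetilde\pi+\widetilde\pi^\vee)&\text{if }G=\mathrm{SO}_{2n}(\CC).\end{cases}
\]
\end{theorem}

The overall sign is suppressed by convention in \cite{TWZ}; see Proposition 3.5 and Example 3.6 there.

\section{Proof of Main Theorem}

\subsection{A Bound on Infinitesimal Characters}
For $k\in\half\ZZ$ with $k\geq0$, let $S_k=\{-k,-k+1,\dots,k\}$, and let $N_k(\xi)$ be the number of coordinates of $\xi$ which lie in $S_k$. This number is invariant under signed permutations.

\begin{lemma}\label{lem:bound}
Let $F$ be a finite-dimensional holomorphic representation of $\mathrm{SO}_N(\CC)$. If $J(\xi;\eta)$ occurs in $\widetilde\pi\otimes F$, then $N_k(\xi)\leq N_k(\Lambda)$ for all $k$. If it occurs in $\widetilde\pi\otimes\overline F$, then $N_k(\eta)\leq N_k(\Lambda')$ for all $k$.
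\end{lemma}

\begin{proof}
We prove the first statement; the second is proved in the same way with left and right exchanged. Fix $k$. Let $s_i$ be whichever of $u_i,v_i$ has its entries in $k+\ZZ$, and let $s_i'$ be the other. The parameter of $\widetilde\pi$ consists of the blocks $(s_i;s_i')$ and $(s_i';s_i)$.

Call $i$ \emph{long} if $s_i$ has an entry greater than $k$. By \eqref{eq:orbit}, the largest entry of $s_i$ is weakly increasing in $i$; for $s_i=u_i$ this uses the strict inequalities. So the long indices form an interval $\{i_0,\dots,p\}$, possibly empty. Group them into pairs $\{i_0,i_0+1\},\{i_0+2,i_0+3\},\dots$, leaving $p$ unpaired if their number is odd. For a pair $\{i,j\}$ with $i$ even and $j$ odd, reverse and negate the block $(s_j;s_j')$ and append it to $(s_i;s_i')$. The two sides of the resulting block are, in some order,
\begin{equation}\label{eq:strings}
(\alpha_i,\dots,1,0,\dots,1-\alpha_j)\qquad\text{and}\qquad(\alpha_i-\half,\dots,\half,-\half,\dots,\half-\alpha_j).
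\end{equation}
Leave all other blocks unchanged. The new parameter $(\xi^0;\eta^0)$ is a signed permutation of $(\Lambda;\Lambda')$, so $J(\xi^0;\eta^0)$ is $\widetilde\pi$ or $\widetilde\pi^\vee$. The assertion, for all $F$, is unaffected by the twist, so it suffices to prove it for $J(\xi^0;\eta^0)$.

Let $L\subseteq\Gt$ be the Levi subgroup whose Lie algebra has the following factors:
\begin{itemize}
\item $\mathfrak{gl}_{\alpha_i+\alpha_j}$ on each block \eqref{eq:strings};
\item $\mathfrak{so}_{2\alpha_p+1}$ in case (C), or $\mathfrak{so}_{2\alpha_p}$ in case (D), on $(s_p;s_p')$, if $p$ is long and unpaired;
\item $\mathfrak{gl}_1$ on each remaining coordinate.
\end{itemize}
Both $\xi^0$ and $\eta^0$ are dominant, regular and integral for $L$. So $L$ has a finite-dimensional representation $E$ with
\[
\Ind E=\sum_{w\in W_L}\sgn(w)X(\xi^0;w\eta^0).
\]
By \eqref{eq:norm} and Proposition \ref{prop:basic}(b), $J(\xi^0;\eta^0)$ occurs in the term $w=1$ and in no other. It is therefore a composition factor of $\Ind E$, and every composition factor $J(\xi;\eta)$ of $J(\xi^0;\eta^0)\otimes F$ occurs in $\Ind(E\otimes F)$. Now $E\otimes F$ is finite-dimensional and the weights of $F$ lie in $\ZZ^n$. By Proposition \ref{prop:basic}(c) and (d), after conjugating by $W$ we may assume that
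\[
\xi\in\xi^0+\ZZ^n\quad\text{and}\quad\xi\text{ is regular for }L.
\]

We compare $N_k(\xi)$ with $N_k(\xi^0)$ one factor at a time. On a factor $\mathfrak{gl}_{\alpha_i+\alpha_j}$ the coordinates of $\xi$ are distinct, while $\xi^0$ takes every value in $S_k$ because $i$ and $j$ are long. On the orthogonal factor the absolute values of the coordinates of $\xi$ are distinct, and nonzero in case (C), while $\xi^0$ takes every such absolute value in $S_k$ because $p$ is long. Each remaining coordinate of $\xi^0$ either lies in $S_k$ already or lies outside $k+\ZZ$, and in the latter case so does the corresponding coordinate of $\xi$. Thus $N_k(\xi)\leq N_k(\xi^0)=N_k(\Lambda)$.
\end{proof}

\begin{example}
Let $G=\mathrm{Sp}_{40}(\CC)$, $\mathcal O=(16,12,8,4,0)$ and $k=1$. The strings $s_4,\dots,s_1$ are $(4,3,2,1)$, $(2,1,0)$, $(2,1)$ and $(0)$, and the first three are long. The integer coordinates of $\xi^0$ are $(4,3,2,1)$ on $\mathfrak{so}_9$, $(2,1,0,-1,-2)$ on $\mathfrak{gl}_5$, and $(0)$ on $\mathfrak{gl}_1$. A regular weight of these factors has at most $1+3+1=N_1(\Lambda)$ coordinates in $\{-1,0,1\}$.
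\end{example}

\subsection{A Uniqueness Lemma}
Let $\mathcal A_{\mathrm{gen}}\subseteq\mathcal A$ be generated by the $x_{a,b}$ with $a-b\notin\ZZ$. It contains $\Psi$ and $P(\widetilde\pi)$. For $l,c\in\half\ZZ$ with $l>|c|$ and $l-c\in\ZZ$, define derivations of $\mathcal A_{\mathrm{gen}}$ by
\[
\partial_{l,c}=\sum_bx_{c,b}\frac{\partial}{\partial x_{l,b}},\qquad
\partial'_{l,c}=\sum_ax_{a,c}\frac{\partial}{\partial x_{a,l}},
\]
where $a$ and $b$ run over $l+\half+\ZZ$. Call an element of $\mathcal A_{\mathrm{gen}}$ \emph{invariant} if all these derivations annihilate it.

\begin{lemma}\label{lem:unique}
The polynomial $\Psi$ is invariant. In each degree, the invariants form a space of dimension at most one.
\end{lemma}

\begin{proof}
The ring $\mathcal A_{\mathrm{gen}}$ is freely generated by the entries of four infinite matrices:
\[
(x^+_{a,b})_{\substack{a=0,1,\dots\\ b=\frac12,\frac32,\dots}}\qquad
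(x^-_{a,b})_{\substack{a=1,2,\dots\\ b=\frac12,\frac32,\dots}}\qquad
(x^+_{a,b})_{\substack{a=\frac12,\frac32,\dots\\ b=0,1,\dots}}\qquad
(x^-_{a,b})_{\substack{a=\frac12,\frac32,\dots\\ b=1,2,\dots}}.
\]
For $l>k\geq0$ with $l-k\in\ZZ$, we have $\partial_{l,k}\,x^\pm_{l,b}=x^\pm_{k,b}$ and $\partial_{l,-k}\,x^\pm_{l,b}=\pm x^\pm_{k,b}$. Hence $\half(\partial_{l,k}\pm\partial_{l,-k})$ acts only on the matrix of sign $\pm$ that has a row $l$, and it generates the operation of adding multiples of row $k$ to row $l$. (For $k=0$ and the minus sign it is zero.) The derivations $\partial'$ act in the same way on columns. So a polynomial is invariant exactly when it is unchanged by adding a multiple of an earlier row or column to a later one, in any one of the four matrices. Leading principal minors have this property, and $\Psi$ is a product of them.

Fix a degree. It involves only finitely many variables, so we may truncate the matrices to large square ones. By Gaussian elimination, the operations above reduce a generic square matrix to a diagonal one. An invariant is therefore determined by its restriction to diagonal matrices. The diagonal entries are
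\[
x^+_{0,\frac12},\ x^-_{1,\frac12},\ x^+_{1,\frac32},\ x^-_{2,\frac32},\ \dots\qquad\text{and}\qquad
x^+_{\frac12,0},\ x^-_{\frac12,1},\ x^+_{\frac32,1},\ x^-_{\frac32,2},\ \dots.
\]
Their degrees are linearly independent: the two lists involve disjoint sets of basis vectors $e_k,e'_k$, and within a list each term involves a basis vector that the earlier terms do not. So there is at most one monomial of the given degree in the diagonal entries.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first show that $P(\widetilde\pi)$ is invariant. Given $l$ and $c$, put $m=l-c$ and $k=|c|$. The $W$-invariant function $\sum_j(t_j^m+t_j^{-m})$ is the character of a difference $F_1-F_2$ of finite-dimensional holomorphic representations of $\mathrm{SO}_N(\CC)$. By Proposition \ref{prop:basic}(c),
\[
P(\widetilde\pi\otimes F_1)-P(\widetilde\pi\otimes F_2)=T_m\,P(\widetilde\pi),
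\]
where $T_m$ is the derivation $x_{a,b}\mapsto x_{a+m,b}+x_{a-m,b}$. The homogeneous component of $T_m$ of degree $e_k-e_l$ is $\partial_{l,c}$. So $\partial_{l,c}P(\widetilde\pi)$ is the component of the left side in degree $\deg x_{\Lambda,\Lambda'}+e_k-e_l$. A parameter $(\xi;\eta)$ of this degree has $N_k(\xi)=N_k(\Lambda)+1$. By Lemma \ref{lem:bound}, no composition factor of $\widetilde\pi\otimes F_1$ or $\widetilde\pi\otimes F_2$ has such a parameter. Hence $\partial_{l,c}P(\widetilde\pi)=0$. Using $\overline F_1$ and $\overline F_2$ gives $\partial'_{l,c}P(\widetilde\pi)=0$.

Thus $\Psi$ and $P(\widetilde\pi)$ are invariants of the same degree. By Lemma \ref{lem:unique} they are proportional, and \eqref{eq:coef} gives
\[
\Psi=4^d\,P(\widetilde\pi).
\]
Proposition \ref{prop:lift} now reads
\[
(-1)^{n/2}P(\Lift R)=2^dP(\widetilde\pi)=\begin{cases}P(2^q\,\widetilde\pi)&\text{in case (C)},\\ P\big(2^q(\widetilde\pi+\widetilde\pi^\vee)\big)&\text{in case (D)}.\end{cases}
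\]
By Lemmas \ref{lem:R} and \ref{lem:ps}, $(\Lift R)^\vee=\Lift R$. The theorem follows from \eqref{eq:inj}. \qed

\begin{remark}
The uniqueness statement on which the proof in \cite{TWZ} rests (Theorem 4.2 there) was not needed above, but it comes out of the same argument. Let $Y$ be an irreducible genuine representation of $\Gt$ whose left and right annihilators both equal the unique maximal ideal of $U=U(\mathfrak{so}_N)$ with infinitesimal character $\Lambda$. They contain the annihilators of $\widetilde\pi$. The left annihilator of $Y\otimes F$ is the kernel of $U\to(U/\mathrm{LAnn}\,Y)\otimes\mathrm{End}\,F$, so it contains that of $\widetilde\pi\otimes F$. Hence every left infinitesimal character of $Y\otimes F$ occurs in $\widetilde\pi\otimes F$, and similarly on the right. So Lemma \ref{lem:bound} holds for $Y$, and Section \ref{sec:proof} shows that $P(Y)$ is proportional to $P(\widetilde\pi)$. Comparing the monomials $x_{\xi,\eta}$ with least $\|\xi-\eta\|$, we find that $Y$ is $\widetilde\pi$ or $\widetilde\pi^\vee$.
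\end{remark}

\end{document}
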